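# A Dichotomy for Hankel Determinants: Almost Product or No Recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hankel determinants of combinatorial sequences are usually evaluated as products, as short sums of products (*almost products*), or through nonlinear recurrences. We determine when such an evaluation exists for all algebraic, and more generally locally algebraic, generating functions branched over the origin and two further points. If the generating function satisfies a Riccati equation, its Hankel determinants are almost products. Otherwise, along some arithmetic progression, they satisfy no polynomial recurrence of any order or degree. In particular, the Hankel determinants of the numbers of $\beta$-ary trees satisfy no polynomial recurrence when $\beta\ge4$.

## 1. Introduction

The Hankel determinants of a series $F(y)=\sum_{k\ge0}a_ky^k$ are
$$H_n=\det[a_{i+j}]_{0\le i,j<n}.$$
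Methods for evaluating them are surveyed in [9]. For the numbers $a_k=\frac1{\beta k+1}\binom{\beta k+1}{k}$ of $\beta$-ary trees, the first values are as follows.

| | $H_1$ | $H_2$ | $H_3$ | $H_4$ |
|---|---|---|---|---|
| $\beta=2$ | 1 | 1 | 1 | 1 |
| $\beta=3$ | 1 | 2 | 11 | $2\cdot5\cdot17$ |
| $\beta=4$ | 1 | 3 | 48 | 4229 (a prime) |

The second row has a product formula, which comes from Gauss's continued fraction (Tamm [14], Gessel and Xin [6]). For $a_k=\binom{3k+1}{k}$, Eğecioğlu, Redmond and Ryavec [3] found an *almost product*, that is, a sum of polynomially many products. They suggested that such evaluations might exist for all $a_k=\binom{\beta k+\alpha}{k}$. Further cases with $\beta=2$ are treated in [2, 4].

Failing a formula, one can ask for a nonlinear recurrence. Quadratic series lead to Somos recurrences [8]. Solutions of Riccati equations lead to the Laguerre–Freud equations of Magnus [11, 12], which include discrete Painlevé equations. We prove a converse: for the following class of series, there are no recurrences outside the Riccati case.

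Call a convergent series $F$ a *three-point series* if there are distinct $y_1,y_2\in\mathbb P^1\setminus\{0\}$ and an integer $e$ such that

- $F$ continues meromorphically along all paths avoiding $0,y_1,y_2$;
- at each of these three points, every branch is a meromorphic function of the $e$-th root of a local coordinate.

This includes every algebraic series unbranched outside $0,y_1,y_2$, and hence every algebraic hypergeometric series. It also includes many transcendental series.

A sequence $x_n$ *satisfies a recurrence* if $\Phi(n,x_n,\dots,x_{n+r})=0$ for some nonzero complex polynomial $\Phi$ and all large $n$.

**Theorem 1.** *For an irrational three-point series $F$, the following are equivalent.*

(a) *$F$ satisfies a Riccati equation $F'=r_0+r_1F+r_2F^2$ with $r_i\in\mathbb C(y)$.*

(b) *For suitable constants and all large $n$, there is an almost product evaluation*
$$H_{n+l}=CD^n\gamma^{n^2}\prod_{i=0}^{n-1}\frac{(a)_i(b+1)_i(c-b)_i(c-a+1)_i}{(c)_{2i}(c+1)_{2i}}\;\det[v^i_{n+j}]_{0\le i,j<k}.\tag{1}$$
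*Here $k$ is fixed, and each $v^i_n$ is a fixed linear combination of values and derivatives of associated Jacobi polynomials of degrees $n$ and $n-1$.*

(c) *For all $m\ge1$ and $j\ge0$, the sequence $n\mapsto H_{mn+j}$ satisfies a recurrence.*

*If distinct branches of $F$ take distinct values at every point other than $0,y_1,y_2$, then it suffices to take $m=1$ in* (c).

Progressions are needed in general. For example, if every second determinant vanishes, then $H_nH_{n+1}=0$.

**Corollary 1.** *Let $\beta\ge4$. The Hankel determinants of $\frac1{\beta k+1}\binom{\beta k+1}{k}$ satisfy no recurrence. For every integer $\alpha$, those of $\binom{\beta k+\alpha}{k}$ satisfy no recurrence along some arithmetic progression.*

The implication (a)$\Rightarrow$(b) combines classical ingredients, and is proved in Appendix I. The main assertion is (c)$\Rightarrow$(a). Its proof has three steps.

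(I) Interpolate the continued fraction coefficients meromorphically in $n$. Recurrences survive the interpolation.

(II) Read the coefficients backwards, along $\nu-1,\nu-2,\dots$ for a generic complex $\nu$. This gives a new continued fraction. Unless (a) holds, two branches of its sum collide at a point that moves with $\nu$.

(III) Use the collision to add a free parameter to a family of solutions of the recurrences. Repeating this produces more parameters than the recurrences allow.

Step (I) uses the discrete Marchenko equation (see Geronimo and Case [5]). Step (II) uses the classical relation between left and right reflection coefficients (see [15]).

## 2. Jacobi operators and Casoratians

One-sided sequences are identified when they agree for large $n$. We write $x\doteq x'$ if $x_n=CD^nx'_n$ with $CD\ne0$.

### 2.1 Transformation rules

For a Laurent series $f=\sum c_kz^{-k-1}$ in $1/z$, put $H_n(f)=\det[c_{i+j}]_{0\le i,j<n}$. Row and column operations show that
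$$z=\gamma/y+\gamma',\quad f=yF/\gamma\quad\Longrightarrow\quad H_n(f)=\gamma^{n(n-1)}H_n.\tag{2}$$

Suppose that $H_n(f)\ne0$ for large $n$, and put $h_n=H_{n+1}(f)/H_n(f)$. There are polynomials $P_n$ and $N_n$, with $P_n$ monic of degree $n$, such that
$$Q_n=P_nf-N_n=h_nz^{-n-1}+\cdots,\qquad P_nQ_{n-1}-P_{n-1}Q_n=h_{n-1}.$$
The sequences $P,N,Q$ solve $Jv=zv$, where $J$ is the *Jacobi operator* of $f$:
$$(Jv)_n=v_{n+1}+d_nv_n+b_nv_{n-1},\qquad b_n=h_n/h_{n-1}.$$
For a $J$-invariant space $Y$ of sequences with basis $v^0,\dots,v^{k-1}$, put
$$H^Y_n=H_n(f)\det[v^i_{n+j}]_{0\le i,j<k}.$$
The determinant is the *Casoratian* of $Y$. We use three classical rules [6, 7, 10, 13].

**(R1)** If $f=O(1/z)$, then $f/(1-cf)$ has the same Hankel determinants as $f$, and the same Jacobi operator for large $n$.

**(R2)** A Möbius transformation in $GL_2(\mathbb C[z])$ preserves the tail of the continued fraction of an irrational $f$. It changes $J$ only by a shift of the index, and $H(f)$ only by that shift and a factor $CD^n$.

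**(R3)** (Christoffel's formula.) Let $g=pf+r$ with $p,r$ polynomials and $p$ monic. Let $Y_0$ be spanned by the sequences $\partial_z^iP_n(x)$, where $x$ is a zero of $p$ and $0\le i<\operatorname{ord}_xp$. Then $H(g)\doteq H^{Y_0}$. If also $H_n(g)\neq0$ for large $n$, let $\mathcal D$ be the monic difference operator of order $\deg p$ with kernel $Y_0$. Then the monic orthogonal polynomials of $g$ are $(\mathcal DP)_n/p$.

In the last situation $\mathcal DJ=J_g\mathcal D$, because both sides agree on $P(z)$ for every $z$. So if $Y$ is $J_g$-invariant, then $\mathcal D^{-1}Y$ is $J$-invariant. By column operations its Casoratian is the product of those of $Y_0$ and $Y$. Hence
$$H^Y\ (\text{formed for }g)\ \doteq\ H^{\mathcal D^{-1}Y}\ (\text{formed for }f).\tag{3}$$

### 2.2 A bound on the number of parameters

A polynomial in $x_0,x_1,\dots$ is *balanced* if its monomials $x_{i_1}\cdots x_{i_t}$ all have the same degree $t$ and the same weight $i_1+\dots+i_t$. A sequence *satisfies* it if it vanishes at $(x_n,x_{n+1},\dots)$ for all large $n$. This property is preserved by $\doteq$.

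A *system of size $r$* is a set $I$ of balanced polynomials such that, for every $L$, the zero set of $I\cap\mathbb C[x_0,\dots,x_L]$ has dimension at most $r$. Its *reverse* consists of the polynomials $\Phi(x_L,\dots,x_0)$ with $L\ge0$ and $\Phi\in I\cap\mathbb C[x_0,\dots,x_L]$. The reverse is again a system of size $r$.

An *$I$-family for $f$* is a nonempty constructible set $\mathcal Y$ in a Grassmannian of $\ker p(J)$, for some polynomial $p\neq0$, such that each $Y\in\mathcal Y$ is $J$-invariant and $H^Y$ satisfies $I$.

**Lemma 1.** *If $I$ has size $r$, then every $I$-family has dimension less than $r$.*

**Proof.** Let $Y\subset\ker p(J)$ be invariant of dimension $k$, and let $n$ be large. We claim that $H^Y_{n-k},\dots,H^Y_n$ are not all zero.

Let $\epsilon_i$ be the functional $v\mapsto v_i$ on $Y$. Start with the empty interval $[i,j)=[n,n)$. Extend it at either end as long as $\epsilon_i,\dots,\epsilon_{j-1}$ remain independent. When this stops, their span contains $\epsilon_{i-1}$ and $\epsilon_j$, so it is invariant under the transpose of $J$. By the three-term recurrence it contains all later $\epsilon$'s. Thus $j-i=k$ and $H_i^Y\neq0$, as claimed.

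The numbers $H_i^Y$ are linear in the Plücker coordinates of $Y$. So $Y\mapsto(H^Y_{n-k}:\dots:H^Y_n)$ is a linear projection without base points on the projective variety of invariant subspaces, and it has finite fibres.

Each $Y\in\mathcal Y$ is mapped into the zero set of $I\cap\mathbb C[x_0,\dots,x_k]$ for all large $n$. Since $\mathbb C$ is uncountable, one value of $n$ works on a subvariety of $\mathcal Y$ of full dimension. Hence $\dim\mathcal Y\le r-1$. ∎

## 3. Interpolation in the index

### 3.1 Admissible functions

Put
$$z=\lambda+1/\lambda,\qquad \delta=\lambda-1/\lambda,\qquad h^*(\lambda)=h(1/\lambda).$$
The disc $|\lambda|<1$ corresponds to the complement of $[-2,2]$. Powers of $\lambda$ are principal. The restrictions of $h$ to the upper and lower half-planes are $h_+$ and $h_-$, and $[h]=h_+-h_-$ is the jump across $(-1,0)\cup(0,1)$. A function is *Puiseux* at a point if it is meromorphic in a root of the local coordinate.

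We use two classes of functions.

- $\mathcal M$ is the field of meromorphic functions in the disc that extend meromorphically across both open semicircles and are Puiseux at $\pm1$.
- $\mathcal L$ is the ring of functions $h$ on $\mathbb C\setminus\mathbb R$ such that $h_+$ and $h_-$ continue meromorphically along all paths avoiding $0,\pm1,\infty$, and all branches are Puiseux at these points with bounded ramification.

Call $f\in\mathcal M$ *admissible* if it vanishes at $\lambda=0$, if $w=f-f^*\not\equiv0$, and if near both semicircles
$$\frac1w=A+G\lambda^\kappa\rho,\qquad GG^*w^2=\omega,\tag{4}$$
where $A,G\in\mathcal M$, $G\ne0$, $\kappa\in\mathbb C$ and $\rho,\omega\in\mathcal L$. We regard the *data* $(\kappa,\rho,\omega)$ as part of $f$. Equations (4) continue $f$ and $G$ meromorphically to both half-planes.

If $F$ is as in Theorem 1 and (2) sends $y_1,y_2$ to $\pm2$, then $f$ is admissible with
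$$A=0,\quad G=1,\quad\kappa=0,\quad\rho=1/w,\quad\omega=w^2.\tag{5}$$

A *collision* is a point of either closed half-disc, other than $0,\pm1$, at which $f$ and $f^*$ take the same value in $\mathbb P^1$. It is a pole of $f$ or of $1/w$, so there are finitely many collisions.

Near $z=\pm2$ we have $w\sim c_\pm(2\mp z)^{\gamma_\pm}$. The exponents $\gamma_\pm$ are rational but not integers, since integer powers cancel in $f-f^*$.

Call $f$ *reduced* if it has no collisions, is bounded on the unit circle and on $-1<\lambda<1$, and has $0<\gamma_\pm<1$.

**Lemma 2.** *If $g$ is admissible, then $g/(1-cg)=pf+r$ for some constant $c$, polynomials $p,r$, and a reduced $f$ with the same data as $g$. If $g$ has a collision at a nonreal $\lambda_0$ in the open disc, then $p(z(\lambda_0))=0$, and $f(\lambda_0)$ and $f^*(\lambda_0)$ are finite.*

**Proof.** Let $f=(m_1g+m_2)/(m_3g+m_4)$ with $m_i\in\mathbb C(z)$ and determinant $\Delta\ne0$. Then
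$$\frac1{f-f^*}=\frac{(m_3g+m_4)^2}{\Delta\,(g-g^*)}-\frac{m_3(m_3g+m_4)}{\Delta}.$$
So (4) persists with the same data.

Choose $1/c$ outside the values of $g$ on the circle, on the diameter and at the collisions. Replace $g$ by $g/(1-cg)$, which is finite at all these points.

Let $p$ be monic and vanish at each collision to the same order as $g-g^*$. On the diameter take the larger of the two orders. At $z=\pm2$ let $p$ have order $\lfloor\gamma_\pm\rfloor$.

At each zero of $p$, the function $g$ agrees with a polynomial in $z$ to the order of $p$. On $(-2,2)$ the polynomial is the same from both sides. Let $r$ be the Hermite interpolant, with $\deg r<\deg p$. Then $f=(g-r)/p$ is finite at these points and $f-f^*=(g-g^*)/p$. All the assertions follow. ∎

### 3.2 The scattering function

For the rest of Section 3, $f$ is reduced. Let $\Omega$ be the $\lambda$-plane cut along $(-\infty,-1]$ and $[1,\infty)$.

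On the unit circle,
$$w/\delta=|1-\lambda|^{2\gamma_+-1}|1+\lambda|^{2\gamma_--1}\,\Theta,$$
where $\Theta=\Theta^*$ is Hölder continuous and has no zeros. By symmetry its winding number is zero. Hence $\Theta=e^{h+h^*}$, with $h$ holomorphic in the disc and continuous on its closure. Define the Szegő-type function
$$E=(1-\lambda)^{\frac12-\gamma_+}(1+\lambda)^{\frac12-\gamma_-}e^{-h}\prod_j\frac{\lambda-\lambda_j}{1-\lambda_j\lambda},$$
where the $\lambda_j$ are the poles of $f$ in the disc, with multiplicity. Then
$$EE^*w=\delta.\tag{6}$$
Since there are no collisions, (6) continues both $E$ and $Ef$ holomorphically to $\Omega$. Put
$$S=\frac{E^*}{E}=\frac{\delta}{E^2w},\qquad M(\mu)=\frac{\mu\,[S](\mu)}{2\pi i}.$$
From $(Ef)^*=SEf-\delta/E$ we get
$$[E^*]=[S]E,\qquad[(Ef)^*]=[S]Ef.\tag{7}$$

The function $M$ is analytic on $(-1,0)\cup(0,1)$. By (4), on each side of $0$ it is $|\mu|^\kappa$ times a Puiseux series in $|\mu|$.

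On the two sides of $(0,1)$, the argument of $2-z$ is $\pm\pi$. So the boundary values of $S$ tend to $e^{\pm i\pi(\gamma_+-1/2)}$ as $\mu\to1$. The same reasoning applies at $-1$. Therefore
$$\lim_{\mu\to\pm1}\pi|M(\mu)|=|\cos\pi\gamma_\pm|<1.\tag{8}$$

### 3.3 The Marchenko equation

Let $\mathcal B$ be the ring of meromorphic functions on $\mathbb C$ that, on some right half-plane, are holomorphic and $O(e^{C\operatorname{Re}s+\varepsilon|\operatorname{Im}s|})$ for some $C$ and every $\varepsilon>0$. By Carlson's theorem [16, §5.8], a member of $\mathcal B$ that vanishes at all large integers is zero.

**Lemma 3.** *We have $H_n(f)\ne0$ for large $n$. There are functions $d,b$, with $d,b,1/b\in\mathcal B$, that interpolate $d_n,b_n$ for large $n$. There is also a function $u(s,\lambda)$, holomorphic in $\lambda\in\Omega$ and meromorphic in $s\in\mathbb C$ with poles independent of $\lambda$, for which $\psi(s)=\lambda^{s+1}u(s,\lambda)$ satisfies $\psi(n)=E(0)EQ_n$ for large $n$, and*
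$$\psi(s+1)+d(s)\psi(s)+b(s)\psi(s-1)=z\psi(s),\tag{9}$$
$$\psi(s)\psi^*(s-1)-\psi(s-1)\psi^*(s)=u(s-1,0)\,\delta,\tag{10}$$
$$[u^*]=\lambda^2|\lambda|^{2s}[S]u.\tag{11}$$
*The function $u$ is bounded on compact subsets of $\Omega$, and is $O(1/|\operatorname{Im}\lambda|)$ for bounded $\lambda$. These bounds are uniform on a right half-plane in $s$, and locally uniform elsewhere after clearing poles. For large $\operatorname{Re}s$, we have $u(s,0)\neq0$, and $u^*\to1$ as $\lambda\to0$.*

**Proof.** On $L^2(-1,1)$ consider
$$(K_su)(\lambda)=\int_{-1}^1\frac{|\mu|^{2s}M(\mu)u(\mu)}{1-\lambda\mu}\,d\mu.$$
The substitution $\lambda=\tanh t$ turns the kernel $1/(1-\lambda\mu)$ into convolution with $1/\cosh t$, which has norm $\pi$. By (8), $\sup\pi|\mu|^{2s_0}|M(\mu)|<1$ for some large $s_0$. So for $\operatorname{Re}s\ge s_0$ the equation
$$u+K_su=1\tag{12}$$
has a unique solution, holomorphic in $s$ and bounded in $L^2$.

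Equation (12) extends $u$ to $\Omega$. On this half-plane it gives the stated bounds, and (11) follows from Plemelj's formula. It also shows that $u(s,0)\to1$ uniformly as $\operatorname{Re}s\to\infty$. For large $\operatorname{Re}s$ the density is $C^1$ near $0$, so $u^*=1+O(\lambda)$.

*Integer values.* Let $n$ be large, $\deg P\le n$, and $Q=Pf-N=O(z^{-n-1})$ with $N$ a polynomial. Then $U=\lambda^{-n-1}EQ$ is holomorphic in $\Omega$. By (6),
$$U^*=\lambda^{2n+2}SU+(1-\lambda^2)\lambda^nP/E.$$
Thus $[U^*]=\lambda^{2n+2}[S]U$. Also $U^*\to c/E(0)$ as $\lambda\to0$, where $c$ is the coefficient of $z^n$ in $P$. Near $\pm1$, both $U$ and $U^*$ are $O(|1\mp\lambda|^{\frac12-\gamma_\pm})$, so $U\in L^2(-1,1)$.

Cauchy's formula for $U^*$ on the complement of $[-1,1]$ now gives $U+K_nU=c/E(0)$. If $H_n(f)=0$, we could take $P\ne0$ with $c=0$. Then $U=0$ and $f\in\mathbb C(z)$, which contradicts $w\ne0$. So $H_n(f)\neq0$. Taking $P=P_n$ gives $\psi(n)=E(0)EQ_n$ and $u(n,0)=E(0)^2h_n$.

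*Continuation in $s$.* Fix $L$ and write $u=\sum_{j<L}c_j\lambda^j+\lambda^L\tilde u$. Then (12) is equivalent to
$$\tilde u+K_{s+L}\tilde u=-\sum_{j<L}c_j\int_{-1}^1\frac{\mu^{L+j}|\mu|^{2s}M}{1-\lambda\mu}\,d\mu,$$
$$c_i+\sum_{j<L}c_j\int_{-1}^1\mu^{i+j}|\mu|^{2s}M\,d\mu+\int_{-1}^1\mu^{i+L}|\mu|^{2s}M\tilde u\,d\mu=\begin{cases}1,&i=0,\\0,&0<i<L.\end{cases}$$
The first equation determines $\tilde u$ from the $c_j$, holomorphically for $\operatorname{Re}s>s_0-L/2$. The moments $\int\mu^{i+j}|\mu|^{2s}M\,d\mu$ are meromorphic in $s$, by the expansion of $M$ at $0$.

What remains is a finite linear system with meromorphic coefficients, which is nonsingular for $\operatorname{Re}s>s_0$. Since $L$ is arbitrary, $u$ continues to all $s$. The first equation gives (11) and the local bounds for the continued function.

Finally, put
$$b(s)=\frac{u(s,0)}{u(s-1,0)},\qquad d(s)=\frac{\partial_\lambda u(s,0)-b(s)\,\partial_\lambda u(s-1,0)}{u(s,0)}.$$
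Comparing coefficients at $\lambda=0$ shows that these interpolate $b_n$ and $d_n$. After cancelling powers of $\lambda$, both (9) and (10) are identities between members of $\mathcal B$. They hold at large integers, and hence for all $s$. ∎

### 3.4 Exponential polynomials

Let $\mathcal E$ be the ring of sequences $\sum_\zeta\zeta^ng_\zeta(n)$, where $g_\zeta\in\mathcal B$ and $\zeta$ runs over finitely many *frequencies* on the unit circle.

**Lemma 4.** *The functions $g_\zeta$ are determined by the sequence.*

The proof is given in Appendix II.

**Lemma 5.** *For every polynomial $p\neq0$ we have $\ker p(J)\subset\mathcal E$. Generalized eigenvectors for the eigenvalue $\pm2$ lie in $(\pm1)^n\mathcal B$. If $s$ is not a pole of $u$, then $u/E$ and $Eu^*$ are Puiseux at $\pm1$ in each half-disc.*

**Proof.** Define
$$P(s,z)=\frac{E^*\psi-E\psi^*}{\delta},\qquad N(s,z)=\frac{(Ef)^*\psi-Ef\psi^*}{\delta}.\tag{13}$$
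These are invariant under $*$, so they are holomorphic in $z$ off $(-\infty,-2]\cup[2,\infty)$. At large integers $s=n$ they equal $E(0)P_n$ and $E(0)N_n$.

The generalized eigenspace at $x$ is spanned by the Taylor coefficients of $P_n$ and $N_n$ at $x$. If $x=z(\lambda)$ with $\lambda$ nonreal, (13) shows that these lie in $\zeta^n\mathcal B+\zeta^{-n}\mathcal B$, where $\zeta=\lambda/|\lambda|$.

Now let $x\ge2$. By (7) and (11), $P$ and $N$ have no jump across $(2,\infty)$. Given $\varepsilon>0$, on a small disc about $x$ and a right half-plane in $s$, they are
$$O\big(e^{C\operatorname{Re}s+\varepsilon|\operatorname{Im}s|}\,|\operatorname{Im}z|^{-C}\big).$$
The same bound in $z$ holds locally for all $s$ after clearing poles.

The functions $\log|P|$ and $\log|N|$ are subharmonic, and $\log|\operatorname{Im}z|$ is locally integrable. So the mean value inequality lets us replace $|\operatorname{Im}z|$ by $|z-x|$ on a smaller disc. Thus $P$ and $N$ have at most a pole at $z=2$. By Cauchy's formula their Laurent coefficients at $x$ belong to $\mathcal B$.

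The Puiseux property at $\lambda=1$ follows from
$$\psi/E=Pf-N,\qquad E\psi^*=\delta\,(Pf^*-N)/w.$$
For $x\le-2$ and $\lambda=-1$, repeat the argument with $(-\lambda)^{s+1}u$ in place of $\psi$. ∎

## 4. The reflected continued fraction

### 4.1 The reflection coefficient

Let $(\kappa,\rho,\omega)$ be the data of an admissible function, and put $q=e^{2\pi is}$. We construct $\sigma\in\mathcal L$, depending rationally on $q$, such that
$$[\lambda^{2s+\kappa}\sigma]=|\lambda|^{2s}[\lambda^\kappa\rho].\tag{14}$$
Write $\rho_\pm=\sum_{j=0}^{e-1}\lambda^{j/e}\rho_{\pm,j}$, with $\rho_{\pm,j}$ meromorphic in the disc. Put
$$\eta_j=e^{i\pi(\kappa+j/e)},\qquad A_j=\rho_{+,j}-\rho_{-,j},\qquad B_j=\eta_j\rho_{+,j}-\eta_j^{-1}\rho_{-,j}.$$
For each $j$, equation (14) gives one linear equation on $(0,1)$ and one on $(-1,0)$. Their solution is
$$\sigma_+=\sum_j\lambda^{j/e}\,\frac{A_j-q\eta_jB_j}{1-q^2\eta_j^2},\qquad\sigma_-=\sum_j\lambda^{j/e}\,\frac{q^2\eta_j^2A_j-q\eta_jB_j}{1-q^2\eta_j^2}.\tag{15}$$
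Each $\lambda^{j/e}\rho_{\pm,j}$ is a linear combination of branches of $\rho_\pm$, so $\sigma\in\mathcal L$. If $\kappa\notin\mathbb Q$, then $\sigma=\rho$ at $q=1$. Put
$$X(\lambda,q)=-\omega\,\sigma\sigma^*.$$
Then $X^*=X$ and $X(\lambda,0)=0$. We call the admissible function *rigid* if $X$ is independent of $\lambda$.

**Lemma 6.** *If $f$ is rigid with the data* (5), *then $f$ satisfies a Riccati equation over $\mathbb C(z)$.*

**Proof.** Here (14) reads
$$\sigma_+-\sigma_-=[\rho]\ \text{ on }(0,1),\qquad q\sigma_+-q^{-1}\sigma_-=[\rho]\ \text{ on }(-1,0).\tag{16}$$
Both $\sigma_\pm$ are finite at $q=0$ and $q=\infty$. Moreover $\sigma_+$ vanishes at $\infty$, and $\sigma_-$ vanishes at $0$.

Suppose first that $X\equiv0$. Then one of $\sigma_\pm$ is zero. By (16) the other is independent of $q$, so it is zero too. Hence $w$ is meromorphic in the disc. Since $w^*=-w$, it is rational in $\lambda$. Likewise the $*$-invariant function $f-w/2$ is rational in $z$. So $f$ is quadratic over $\mathbb C(z)$, and $f'\in\mathbb C(z)+\mathbb C(z)f$.

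Otherwise, unique factorization of polynomials in $q$ gives $\sigma_\pm=c_\pm(q)h_\pm(\lambda)$, where $h\in\mathcal L$ and $w^2hh^*$ is a nonzero constant. None of $c_+$, $c_-$, $qc_+$, $c_-/q$ is constant. Differentiating (16) in $q$ shows that $h_+/h_-$ is constant on each half of the diameter. On each half, $[\rho]$ is then a constant multiple of $h_+$.

Let primes denote $d/dz$. It follows that $h'/h$ and $h(\rho/h)'$ have no jumps. So the polynomial
$$\mathcal P(T)=f'-\frac{h'}h\,(T-f)+h\Big(\frac\rho h\Big)'(T-f)^2$$
has coefficients in $\mathcal M$.

Since $\rho=1/w$, we have $\mathcal P(f)=f'$ and $\mathcal P(f^*)=(f^*)'$. Thus $\mathcal P$ and $\mathcal P^*$ agree at $f$ and at $f^*$. Because $w^2hh^*$ is constant, their $T$-derivatives at $f^*$ also agree:
$$\mathcal P_T(f^*)=\frac{2w'}w+\frac{h'}h=-\frac{(h^*)'}{h^*}=\mathcal P^*_T(f^*).$$
Hence $\mathcal P=\mathcal P^*$. The $*$-invariant members of $\mathcal M$ are rational in $z$, so $f'=\mathcal P(f)$ is the required equation. ∎

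### 4.2 Reading the coefficients backwards

**Lemma 7.** *Let $f$ be reduced and not rigid, let $p\ne0$ be a polynomial, and let $Z\subset\mathbb C$ be countable. There are $\nu\notin Z$ and an admissible, non-rigid $g$ with the following properties.*

(i) *The Jacobi coefficients of $g$ are $\hat d_n=d(\nu-1-n)$ and $\hat b_n=b(\nu-n)\ne0$.*

(ii) *The function $g$ has a collision at a point $\lambda_0$ of the open disc with $\arg\lambda_0\notin\pi\mathbb Q$ and $p(z(\lambda_0))\ne0$.*

**Proof.** Put
$$R=\delta E^{-2}G\lambda^\kappa\sigma,\qquad\phi(s)=\psi^*(s)-R\psi(s),\qquad V(s)=\lambda^{s+1}\phi(s)=u^*-\lambda^{2s+2}Ru.$$
By (4) and (6),
$$R^*=-\frac{E^2\omega\lambda^{-\kappa}\sigma^*}{\delta G},\qquad RR^*=X,\qquad\phi^*=(1-X)\psi-R^*\phi.\tag{17}$$
Since $R$ has period one in $s$, the function $\phi$ satisfies (9).

By (11) and (14), $V(s)$ has no jump. It is therefore meromorphic in the punctured disc, and holomorphic in a smaller punctured disc independent of $s$. Its Laurent coefficients at $0$ are meromorphic in $s$, by the mean value argument of Lemma 5. For large $\operatorname{Re}s$ we have $V\to1$ as $\lambda\to0$. Hence $V(s)=1+O(\lambda)$ for all $s$ outside a discrete set. Lemma 5 now gives $u/E\in\mathcal M$ and $EV\in\mathcal M$.

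*The function $g$.* Let $q=e^{2\pi i\nu}$. After enlarging $Z$, the following hold for $\nu\notin Z$:

- the functions above have no poles in $s$ on $\nu+\mathbb Z$, and $u(s,0)\ne0$ there;
- $2\nu+\kappa\notin\mathbb Q$;
- $X(\cdot,q)$ is not constant.

Put $g=\phi(\nu-1)/\phi(\nu)$, which lies in $\mathcal M$. Every ratio $\phi(\nu-n-1)/\phi(\nu-n)$ is $\lambda+O(\lambda^2)$. So (9) gives
$$g=\cfrac{1}{z-d(\nu-1)-\cfrac{b(\nu-1)}{z-d(\nu-2)-\cdots}},$$
which is (i).

Write $W=u(\nu-1,0)\delta$, and evaluate $\phi,\psi,u,V$ at $s=\nu$. By (10) and (17),
$$\frac1{g-g^*}=\frac{\phi\phi^*}{(1-X)W}=\frac{\phi\psi}{W}-\frac{\phi^2R^*}{(1-X)W}.$$
Thus $g$ satisfies (4) with
$$\hat A=\frac{Vu}{W},\quad\hat G=\frac{(EV)^2}{\delta GW},\quad\hat\kappa=-2\nu-2-\kappa,\quad\hat\rho=\frac{\omega\sigma^*}{1-X},\quad\hat\omega=\frac{(1-X)^2}{\omega}.$$
So $g$ is admissible. Since $\hat\kappa\notin\mathbb Q$,
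$$\hat X(\lambda,1)=-\hat\omega\hat\rho\hat\rho^*=X(\lambda,q).$$
This is not constant, so $g$ is not rigid.

*The moving collision.* The function $(1-X)\prod_j(1-q^2\eta_j^2)^2$ is a polynomial in $q$ with constant term $1$, and it depends on $\lambda$. On some small open subset of the upper half-disc it therefore has a nonconstant holomorphic root $q(\lambda)\ne0$.

For almost every $\lambda_0$ in this set, the solutions $\nu$ of $e^{2\pi i\nu}=q(\lambda_0)$ avoid $Z$. For almost every $\lambda_0$, also, the conditions on $\arg\lambda_0$ and $p$ hold, and $R$ and $R^*$ are finite at $\lambda_0$. Make such a choice.

At $\lambda_0$ we have $X=1$, so $\phi^*=-R^*\phi$ with $R^*\ne0$. By (10), $\phi(\nu)$ and $\phi(\nu-1)$ do not both vanish there. Hence $g(\lambda_0)=g^*(\lambda_0)$. ∎

## 5. The proof of Theorem 1

### 5.1 Gaining a parameter

**Proposition 1.** *Let $f$ be reduced and not rigid, and let $\mathcal Y$ be an $I$-family for $f$. Then some reduced, non-rigid $f_1$ has a family of dimension $\dim\mathcal Y+1$ for the reverse of $I$.*

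**Proof.** Let the members of $\mathcal Y$ be $k$-dimensional subspaces of $\ker p(J)$. By Lemma 4, the rule
$$T_\nu:\ \sum\zeta^ng_\zeta(n)\longmapsto\Big(\sum\zeta^ng_\zeta(\nu+n)\Big)_{n\in\mathbb Z}$$
is a ring homomorphism that commutes with the shift. It is defined on those members of $\mathcal E$ whose coefficients have no poles on $\nu+\mathbb Z$.

For $\nu$ outside a countable set $Z$, it is defined on $d$, $b$, $1/b$ and $\ker p(J)$, by Lemma 5. We may also assume that it is injective on $\ker p(J)$. Indeed, at a fixed large $n$, the image of the Casoratian of $\ker p(J)$ is meromorphic in $\nu$ and nonzero at $\nu=0$. Take $\nu$, $g$ and $\lambda_0$ from Lemma 7.

*Transport to $g$.* Choose nonzero $\tau_n$, $n\in\mathbb Z$, with $\tau_{n+1}\tau_{n-1}/\tau_n^2=b(\nu+n)$. Let $Y\in\mathcal Y$ have basis $v^i$. A balanced relation for $H^Y$, divided by a monomial in the $H_{n+j}(f)$, becomes a polynomial identity in shifts of $b^{\pm1}$ and of the $v^i$. Applying $T_\nu$, we see that
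$$x_n=\tau_n\det[(T_\nu v^i)_{n+j}]$$
satisfies $I$ for every $n\in\mathbb Z$.

By Lemma 7(i), $H_n(g)\doteq\tau_{-n}$, and the map
$$v\mapsto\hat v,\qquad\hat v_n=\frac{\tau_{-1-n}}{\tau_{-n}}\,(T_\nu v)_{-1-n},$$
intertwines $J$ with $J_g$. The factors telescope, giving $H_n^{\hat Y}\doteq x_{-n-k}$. So the spaces $\hat Y$ form a family for $g$ and the reverse of $I$, of the same dimension as $\mathcal Y$.

*Reduction.* By Lemma 2, write $g/(1-cg)=p_1f_1+r$ with $f_1$ reduced and not rigid. Let $J_1$ be its Jacobi operator. By (R1) and (3), the spaces
$$Y'=\mathcal D^{-1}\hat Y\subset\ker(pp_1)(J_1)$$
form a family for $f_1$ and the reverse of $I$, again of the same dimension.

The point $z_0=z(\lambda_0)$ is a zero of $p_1$ but not of $p$. So $Y'\cap\ker(J_1-z_0)$ is the line spanned by $P_n(z_0)$, where $P_n$, $E$ and $u$ now refer to $f_1$. By (13),
$$P_n(z_0)=c_1\lambda_0^nu(n,\lambda_0)+c_2\lambda_0^{-n}u(n,1/\lambda_0).\tag{18}$$
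The constants $c_1$ and $c_2$ are nonzero multiples of $E^*(\lambda_0)$ and $E(\lambda_0)$. Neither vanishes, by (6) and the last assertion of Lemma 2.

*The new parameter.* Let $\Gamma$ be the group generated by the finitely many frequencies occurring in $\ker(pp_1)(J_1)$. It contains $\zeta_0=\lambda_0/|\lambda_0|$, which has infinite order. Choose a homomorphism $\chi:\Gamma\to\mathbb Z$ with $\chi(\zeta_0)\ne0$. For $t\in\mathbb C^\times$, put
$$\theta_t\Big(\sum_{\zeta\in\Gamma}\zeta^ng_\zeta(n)\Big)=\sum_{\zeta\in\Gamma}t^{\chi(\zeta)}\zeta^ng_\zeta(n).$$
This is a ring automorphism. It commutes with the shift and fixes the coefficients of $J_1$. So $\theta_tY'$ is invariant, and $H^{\theta_tY'}$ satisfies the same balanced relations as $H^{Y'}$.

By (18), the line $\theta_tY'\cap\ker(J_1-z_0)$ determines $t^{2\chi(\zeta_0)}$. Hence $(t,Y)\mapsto\theta_tY'$ has finite fibres. Its image is the required family. ∎

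### 5.2 From recurrences to a system of finite size

Let $F$ be as in Theorem 1. Apply (2), Lemma 2, (R1) and (R3). We obtain a reduced $f$, whose data are those in (5), and an invariant space $Y_0$ with
$$\gamma^{n(n-1)}H_n\doteq H_n^{Y_0}=H_n(f)\,C_n,\qquad C\in\mathcal E.$$
Let $\Gamma$ be the group generated by the frequencies of $C$, and let $m$ be the order of its torsion subgroup.

Under the last hypothesis of Theorem 1 there are no collisions, so the polynomial $p$ of Lemma 2 vanishes only at $\pm2$. Then $C\in(\pm1)^n\mathcal B$ by Lemma 5. Absorbing the sign into $\doteq$, we get $m=1$ in that case.

**Lemma 8.** *If each of the $m$ sequences $H_{mn+j}$, $0\le j<m$, satisfies a recurrence, then $H^{Y_0}$ satisfies a system of finite size.*

**Proof.** We first show that a recurrence $\Phi(n,x_n,\dots,x_{n+r})=0$ implies a nonzero balanced one. For all but finitely many $n\in\mathbb C$, imposing it on four consecutive disjoint blocks defines a variety of codimension at least four in $\mathbb C^{4(r+1)}$. Varying $n$ and scaling $x_i\mapsto cD^ix_i$ adds at most three dimensions. The closure of the resulting set is a proper subvariety invariant under these scalings. So a nonzero balanced polynomial vanishes on it.

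Multiplying a sequence by $\gamma^{n^2}$ only rescales the coefficients of a balanced relation. Hence each sequence $H^{Y_0}_{mn+j}$ satisfies a nonzero balanced relation.

Now restrict the members of $\mathcal E$ with frequencies in $\Gamma$ to multiples of $m$. By Lemma 4, the restrictions form the group ring $\mathcal B[\Gamma/\Gamma_{\rm tors}]$, which is a domain. Let $\mathbb K$ be its fraction field. With indeterminates $c,D$, put
$$\xi_i=cD^i\,C_{n+i}\prod_{0<l<i}b_{n+l}^{\,i-l}\in\mathbb K(c,D).$$
Setting $c=H_n(f)$ and $D=h_n$ turns $\xi_i$ into $H^{Y_0}_{n+i}$. So the relations among the $\xi_i$ are spanned by the balanced relations that hold for $(H^{Y_0}_{n+i})_i$ at all large multiples $n$ of $m$.

The shift by $m$ extends to an automorphism of $\mathbb K(c,D)$ with $\xi_i\mapsto\xi_{i+m}$. For each $j$, some $\xi_{j+mt}$ is algebraic over $\mathbb C(\xi_j,\dots,\xi_{j+m(t-1)})$. Applying the automorphism shows that all later terms of that class are algebraic over the same field. Thus the $\xi_i$ generate a field of finite transcendence degree $r$.

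For every $L$, the blocks $(H^{Y_0}_n,\dots,H^{Y_0}_{n+L})$ with $n$ large therefore lie on a union of $m$ varieties of dimension at most $r$, each defined by balanced polynomials. Products of these polynomials give a system of size $r$. ∎

### 5.3 Conclusion

**(c)$\Rightarrow$(a).** By Lemma 8, $\{Y_0\}$ is a family for a system of some size $r$. If $f$ were not rigid, then $r$ applications of Proposition 1 would contradict Lemma 1. So the data (5) are rigid, and Lemma 6 gives (a). Only the modulus $m$ of Section 5.2 was used, which proves the last assertion of the theorem.

**(a)$\Rightarrow$(b).** This is proved in Appendix I.

**(b)$\Rightarrow$(c).** More generally, suppose that $H_n$ is a finite sum of terms $\Pi_nv_n$, where $v_n$ is P-recursive and $\Pi_{n+1}\Pi_{n-1}/\Pi_n^2$ is rational in $n$. Then all forward shifts of $H$ lie in one finitely generated $\mathbb C(n)$-algebra of sequences. Any sufficiently many members of such an algebra are algebraically dependent. This gives (c). ∎

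## 6. Remarks

The last argument shows what the failure of (a) excludes. Terminating multiple sums of proper hypergeometric terms are P-recursive [17]. So there is no evaluation as a product times such a sum, with any fixed number of summation indices. This is the form of the almost products in [3].

There is also no recurrence that expresses $H_{n+r}$ as a rational function of $n$ and the preceding terms, with denominators that eventually do not vanish. Iterating such a recurrence would give (c). This rules out recurrences of Somos or discrete Painlevé type for $H_n$.

The restriction to three points cannot simply be dropped. Quadratic series with more branch points give Somos sequences governed by theta functions [8]. We expect the equivalence of (a) and (c) to hold for every algebraic series, but we have not proved it. The method also does not cover logarithmic singularities, as occur for $a_k=\binom{2k}{k}^2$. Finally, we do not decide when (1) collapses to a single product.

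## 7. Additional results on Hankel determinants

Condition (a) is often decided by the Galois group alone.

**Corollary 2.** *Let $F$ be an irrational algebraic three-point series. If its degree is at most three, then* (1) *holds. In any degree,* (c) *implies that its Galois group is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and that the stabilizer of $F$ is cyclic.*

**Proof.** In degree at most three, $1,F,F^2$ span $\mathbb C(y,F)$, so (a) holds.

Conversely, suppose that (a) holds and that $F$ has at least three branches. Any four solutions of a Riccati equation have constant cross-ratio. So the Galois group acts faithfully on the projective line of solutions. The listed groups are the finite subgroups of $PGL_2(\mathbb C)$, and their point stabilizers are cyclic. ∎

**Example 1 (proof of Corollary 1).** Let $t=1+yt^\beta$ be the generating function of $\beta$-ary trees. The map $t\mapsto y$ is branched only over $0$, $(\beta-1)^{\beta-1}/\beta^\beta$ and $\infty$. The local monodromies are a $(\beta-1)$-cycle, a transposition and a $\beta$-cycle. So the Galois group is $S_\beta$, and every irrational $F\in\mathbb C(t)$ has stabilizer $S_{\beta-1}$. This group is not cyclic for $\beta\ge4$.

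Thus (c) fails for every irrational power series in $\mathbb C(t)$ when $\beta\ge4$. For $F=t$ the branches take distinct values away from the three points, so $m=1$ suffices.

The generating function of $\binom{\beta k+\alpha}{k}$ is $t^{\alpha+1}/(\beta+(1-\beta)t)$ [3, Appendix I]. It has a simple pole at the ramification point $t=\beta/(\beta-1)$, so it is irrational. This proves Corollary 1. For $\beta=2,3$ and every integer $\alpha$, Corollary 2 gives (1).

**Example 2.** Tutte's numbers $\frac{2(4k+1)!}{(k+1)!(3k+2)!}$ count triangulations and Tamari intervals. Their generating function is $t^2(2-t)$ with $\beta=4$, so (c) fails.

**Example 3.** Let $F={}_{r+1}F_r(\alpha_0,\dots,\alpha_r;\beta_1,\dots,\beta_r;y)$, with $r\ge1$ and rational parameters. Suppose that $1$, the $\alpha_i$ and the $\beta_j$ are pairwise distinct modulo $\mathbb Z$, and that $\sum\beta_j-\sum\alpha_i\notin\mathbb Z$. The monodromy is then irreducible and the three local monodromies have finite order [1]. So $F$ is a three-point series.

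If $F$ is transcendental, then (c) fails. Indeed, suppose that (a) holds. If $r_2=0$, the differences of the branches span an invariant line, contradicting irreducibility. If $r_2\ne0$, the branches have the form $A+B/(\eta+c)$, with $\eta$ nonconstant and $c$ taking infinitely many values. They then span a space of infinite dimension, which is impossible.

## 8. Appendix I: The Riccati case

We prove (a)$\Rightarrow$(b). The argument combines Levelt's rigidity argument (see [1]) with rational spectral transformations (see [19]). By (2) we may take $y_1=1$, $y_2=\infty$ and $z=1/y$.

Let $a,b,c-a,c-b$ be positive, and let $\mathcal F={}_2F_1(a,b;c;y)$. Put
$$F_0=\frac{{}_2F_1(a,b+1;c+1;y)}{\mathcal F}=\frac c{c-a}\Big(1-\frac{1-y}b\,\frac{\mathcal F'}{\mathcal F}\Big).$$
By Gauss's continued fraction, the Hankel determinants of $F_0$ are given by the product over $i$ in (1) [6, §2]. In particular $F_0$ is irrational. For large $n$, its three-term recurrence has a basis of solutions consisting of monic associated Jacobi polynomials of degrees $n$ and $n-1$. Each of these is an explicit double sum of $O(n^2)$ hypergeometric terms [18].

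We claim that $F$ is a Möbius transform over $\mathbb C(y)$ of some $F_0$. If $F$ has two branches, it generates $\mathbb C(\sqrt{1-y})$. So does $F_0$ for $(a,b,c)=(\tfrac32,1,3)$, and the claim follows.

Suppose that $F$ has at least three branches. The monodromy acts projectively on the solutions of the Riccati equation, and the local monodromies have finite order. Let $v\in\mathbb C^2$ represent $F$. Lift the local monodromies to $g_0,g_1,g_\infty\in GL_2(\mathbb C)$ so that $g_0v=v$, so that $g_1$ has the eigenvalue $1$, and so that $g_\infty g_1g_0=1$.

Since $F$ is irrational, $v$ and $g_1v=g_\infty^{-1}v$ form a basis. In this basis $g_1$ and $g_\infty^{-1}$ are companion matrices. So their eigenvalues determine the representation together with $v$.

Choose $a,b,c$ so that $g_\infty$ has eigenvalues $e^{2\pi ia},e^{2\pi ib}$ and $\det g_1=e^{2\pi i(c-a-b)}$. These parameters are rational, and integer shifts make $a,b,c-a,c-b$ positive. The hypergeometric monodromy with the vector $\mathcal F$ has the same description, because $F_0$ is irrational. Hence the two are isomorphic.

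Consider the Möbius map that sends the logarithmic derivative of each hypergeometric solution to the corresponding solution of the Riccati equation. It is single-valued, and Puiseux at $0,1,\infty$, so it is rational. This proves the claim.

By the Smith normal form over $\mathbb C[z]$, the map taking $yF_0$ to $yF$ factors as $U_1\operatorname{diag}(p,1)\,U_2$, with $U_1,U_2\in GL_2(\mathbb C[z])$ and $p$ monic. Rules (R2) and (R3) now give (1) with $k=\deg p$. Expanding the determinant writes $H_n$ as a sum of $O(n^{2k})$ products. ∎

## 9. Appendix II: Independence of the frequencies

**Proof of Lemma 4.** Suppose that $\sum\zeta^ng_\zeta(n)=0$ for $n\ge L$, where $L$ is large. For small $|t|$, Lindelöf's formula gives
$$G_\zeta(t):=\sum_{n\ge L}g_\zeta(n)t^n=\frac i2\int_{L-\frac12-i\infty}^{L-\frac12+i\infty}\frac{g_\zeta(s)(-t)^s}{\sin\pi s}\,ds.$$
The integral continues $G_\zeta$ to the complement of the positive real axis. It is $O(|t|^{L-1/2})$ in every closed sector that avoids this axis.

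We have $\sum_\zeta G_\zeta(\zeta t)=0$, and the terms have different cuts. Near its own cut, each term is therefore minus the sum of the others. So each $G_\zeta$ is entire and $O(|t|^{L-1/2})$. Since it vanishes to order $L$ at the origin, it is zero. Thus $g_\zeta(n)=0$ for $n\ge L$, and Carlson's theorem gives $g_\zeta=0$. ∎
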